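\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A Harnack Estimate in Higher Codimension]
{A Differential Harnack Estimate and Entire Graphs for Mean Curvature Flow with Lorentzian Normal Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Hamilton's differential Harnack inequality for the mean curvature flow to spacelike-convex $n$-dimensional submanifolds of $\R^{n+1,k}$, for all $n$ and $k$. We also extend the Ecker--Huisken theorem on entire graphs to this setting, with no convexity assumption and under a slope condition whose threshold is sharp.
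\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $n,k\geq1$, and let $\R^{n+1,k}$ be $\R^{n+1}\times\R^k$ with the inner product
$$\la (z,y),(z',y')\ra=z\cdot z'-y\cdot y'.$$
This paper concerns the mean curvature flow
\begin{equation}\label{mcf}
\frac{\partial X}{\partial t}=H
\end{equation}
of spacelike immersions $X:M^n\to\R^{n+1,k}$. The codimension is $k+1$, and the normal bundle has one spacelike and $k$ timelike directions. The simplest example is a surface in four-dimensional Minkowski space. We show that two basic theorems on Euclidean hypersurfaces hold for this system.

The first is the differential Harnack estimate. Estimates of this kind go back to the work of P. Li and S.-T. Yau \cite{LY} on the heat equation. For weakly convex hypersurfaces moving by mean curvature, R. Hamilton \cite{Ha} proved that
$$\frac{\partial H}{\partial t}+2\nabla_VH+A(V,V)+\frac{H}{2t}\geq0$$
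for all tangent vectors $V$. Other speeds were treated by B. Chow \cite{Ch} and B. Andrews \cite{An}. B. Chow and S.-C. Chu \cite{CC} identified the Harnack quantity with a second fundamental form in space-time (see also \cite{HT}). In higher codimension $H$ and $A$ are vector valued. K. Smoczyk \cite{Sm} proved a Harnack inequality which relies on a Lagrangian structure, but we know of no earlier extension of Hamilton's theorem to a convexity condition in higher codimension.

The second is the theorem of K. Ecker and G. Huisken \cite{EH}. An entire Lipschitz graph flows for all time, with curvature $O(t^{-1/2})$, and after rescaling it approaches a self-expander if it is conical at infinity (see also N. Stavrou \cite{St}). In Euclidean space of higher codimension, the known results need extra hypotheses, such as a small Lipschitz constant \cite{Wa,KL}. Without them one meets the minimal cones of H.~B. Lawson and R. Osserman \cite{LO}. The case in which all normal directions are timelike was studied by Y.~L. Xin \cite{Xi} and by B. Lambert and J. Lotay \cite{LL}.

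The mixed signature considered here has been studied only recently. B. Andrews and Q. Zhou \cite{AZ} call a submanifold \emph{spacelike-convex} if $A(v,v)$ is spacelike for every $v\ne0$. They proved that for closed submanifolds this condition is preserved, together with pinching and noncollapsing, and that the flow shrinks to a round point. B. Hu and X. Ma \cite{HM} studied curves, and A. Vogiatzi and Q. Zhou \cite{VZ} treated entire graphs in the case $n=1$. To our knowledge, the problem for entire graphs has been open for $n\geq2$.

We now fix notation. We write $\|\cdot\|$ for the Euclidean norm of $\R^{n+1+k}$, and $|Y|=\la Y,Y\ra^{1/2}$ when $\la Y,Y\ra\geq0$. The projection of $M$ to $\R^{n+1}$ is an immersed hypersurface. We assume that it has a continuous unit normal $\nu\in\R^{n+1}\times\{0\}$. Then $\nu$ is also normal to $M$, and
$$\cC=\{N\text{ normal to }M:\ \la N,N\ra\geq0,\ \la N,\nu\ra\geq0\}$$
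is a closed convex cone in each normal space. We call $M$ \emph{weakly spacelike-convex} if $A(v,v)\in\cC$ for all tangent $v$.

A smooth solution on $M\times[0,T]$ has \emph{bounded geometry} if the induced metrics are complete, the tangent planes lie in a compact set of spacelike planes, and each $\nabla^mA$, $m\geq0$, is bounded in the norm $\|\cdot\|$. This is automatic when $M$ is closed. For normal fields, $\nabla_t$ and $\nabla_V$ denote the normal parts of the ambient derivatives.

\begin{theorem}\label{thm1}
Let $X:M\times[0,T]\to\R^{n+1,k}$ be a solution of \eqref{mcf} with bounded geometry which is weakly spacelike-convex at $t=0$. Then it stays weakly spacelike-convex, and for all $t\in(0,T]$ and all tangent vectors $V$,
\begin{equation}\label{harnack}
\nabla_tH+2\nabla_VH+A(V,V)+\frac{H}{2t}\ \in\ \cC.
\end{equation}
\end{theorem}

For the graph of a map $w=(f,y):\R^n\to\R\times\R^k=\R^{1,k}$, the flow is equivalent to the system
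\begin{equation}\label{graph}
w_t=g^{ij}w_{ij},\qquad g_{ij}=\delta_{ij}+\la w_i,w_j\ra=\delta_{ij}+f_if_j-y_i\cdot y_j.
\end{equation}
We call a solution \emph{admissible} if it is continuous up to the initial time, smooth afterwards, and satisfies $\sup|Df|<\infty$ and $\sup|Dy|<1$ on compact time intervals. Here $|Dy|$ is the operator norm. Our second theorem needs no convexity.

\begin{theorem}\label{thm2}
Let $w_0=(f_0,y_0):\R^n\to\R^{1,k}$ satisfy $\operatorname{Lip}f_0\leq L<\infty$ and $\operatorname{Lip}y_0\leq\theta<1$, and let
\begin{equation}\label{Lambda}
\Lambda=\frac{\sqrt{2(1+L^2)}}{1-\theta}.
\end{equation}
Then \eqref{graph} has exactly one admissible solution on $\R^n\times[0,\infty)$ with initial value $w_0$. For all $t>0$, all unit vectors $v\in\R^n$ and all $m\geq1$,
\begin{equation}\label{estimates}
\Lambda^{-2}I\leq g\leq\Lambda^2I,\qquad
\|w_{vv}\|\leq\frac{\Lambda^3}{\sqrt{2t}},\qquad
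\|D^mw\|\leq\frac{C(m,n,k,\Lambda)}{t^{(m-1)/2}}.
\end{equation}
\end{theorem}

\begin{rema}
Equality holds in \eqref{harnack} on self-expanders, and for $n\geq2$ there are weakly spacelike-convex self-expanders which lie in no hyperplane (Corollary \ref{example}). Theorem \ref{thm2} fails for every $\theta>1$, even for smooth, uniformly spacelike data (Remark \ref{sharp}). Both proofs use the Lorentzian signature of the normal bundle, and they make no claim about Euclidean submanifolds of higher codimension.
\end{rema}

In section 2, we compute the evolution of a general Harnack quantity, prove Theorem \ref{thm1}, and integrate it along paths. In section 3, we prove a combined gradient and curvature estimate and a stability estimate, which together give Theorem \ref{thm2}. In section 4, we show that the rescaled flow converges to a self-expander exactly when the initial graph has an asymptotic cone. In section 5, we deduce a Bernstein theorem.

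\section{\textbf{Proof of Theorem \ref{thm1}}}

We start with two facts about the cone. In each normal space, let
$$\Sigma=\{\ell:\ \la\ell,\ell\ra=0,\ \la\ell,\nu\ra=1\}\subset\cC.$$
The orthogonal complement of $\nu$ in the normal space is negative definite. Hence $\Sigma$ is a sphere, and for normal $Y$,
\begin{equation}\label{dual}
Y\in\cC\iff\la Y,\ell\ra\geq0\ \ \forall\,\ell\in\Sigma
\iff\la Y,N\ra\geq0\ \ \forall\,N\in\cC.
\end{equation}
A normal vector orthogonal to some $\ell\in\Sigma$ has nonpositive square. Applying this to $P-\la P,\ell\ra\nu$, we get
\begin{equation}\label{null}
\la P,P\ra\leq2\la P,\ell\ra\la P,\nu\ra
\qquad\text{for all normal }P\text{ and all }\ell\in\Sigma.
\end{equation}

We will compute in \emph{adapted coordinates} centered at a point $(p,t_0)$. Put the origin at $X(p,t_0)$, and let $e_1,\dots,e_n$ be an orthonormal basis of the tangent plane there. Near $(p,t_0)$ the flow is a graph $x^ie_i+w(x,t)$, where $w$ takes values in the fixed normal space at $(p,t_0)$. Then $w_t=g^{ij}w_{ij}$ with $g_{ij}=\delta_{ij}+\la w_i,w_j\ra$, and $w_i=0$ at the center. The functions $x^i$ solve the heat equation along the flow, so
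$$\Box=\partial_t-g^{ij}\partial_i\partial_j$$
is the heat operator of the evolving metric.

Let Greek indices run over $t,1,\dots,n$. All first derivatives of $g^{ij}$ vanish at the center. Differentiating the equation once and twice, we find that at the center
\begin{equation}\label{commute}
\Box w_\alpha=0,\qquad
\Box w_{\alpha\beta}=-2\la w_{\alpha i},w_{\beta j}\ra w_{ij}.
\end{equation}

We extend a vector $\ell\in\Sigma$ at the center by
\begin{equation}\label{extend}
N=\ell-\sum_i\la\ell,w_i\ra e_i.
\end{equation}
This field is normal to the graph, and $\la N,N\ra=\sum_i\la\ell,w_i\ra^2\geq0$. Therefore $N\in\cC$ near the center. Moreover, $\la u^\perp,N\ra=\la u,\ell\ra$ for every vector $u$ in the fixed normal space.

\begin{lemma}\label{general}
In adapted coordinates, let $W=a\partial_t+V^i(x,t)\partial_i$ with $a$ constant. Suppose that $\partial_jV^i=a\lambda\delta^i_j$ and $\Box V^i=\mu V^i$ at the center. For a function $\varphi(t)$, let
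$$Q=W^\alpha W^\beta w_{\alpha\beta}+a^2\varphi\,w_t,\qquad P_i=W^\alpha w_{\alpha i}.$$
Then at the center
\begin{align*}
\Box Q={}&-2\la P_i,P_j\ra w_{ij}-4\lambda Q+(2\mu+4\lambda)V^iP_i\\
&+a^2(\varphi'+4\lambda\varphi-2\lambda^2)\,w_t.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{commute} and the product rule,
$$\Box Q=-2\la P_i,P_j\ra w_{ij}+2\mu V^iP_i-4a\lambda W^\alpha w_{\alpha ii}
-2a^2\lambda^2w_{ii}+a^2\varphi'w_t.$$
At the center $w_{ii}=w_t$ and $w_{\alpha ii}=w_{\alpha t}$. It remains to substitute
$aW^\alpha w_{\alpha t}=Q-a^2\varphi w_t-V^iP_i$.
\end{proof}

The last two terms in the lemma vanish for $\varphi=\lambda=\frac1{2t}$ and $\mu=-\frac1t$. This gives

\begin{corollary}\label{evolution}
Let $\varphi=\frac1{2t}$ and $V(x,t)=\frac1t\big(t_0V_0+\frac a2x\big)$ with $V_0\in\R^n$. Then at the center
$$\Big(\Box+\frac2t\Big)Q=-2\la P_i,P_j\ra w_{ij}.$$
\end{corollary}

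Next we interpret $Q$. For $a\in\R$ and a tangent vector $U$, put
$$Z(a,U)=a^2\Big(\nabla_tH+\frac H{2t}\Big)+2a\nabla_UH+A(U,U).$$
Take a curve in $M\times[0,T]$ along which $t$ has constant speed $a$, and whose image under $X$ has velocity $aH+U$. The normal part of the acceleration of the image is $a^2\nabla_tH+2a\nabla_UH+A(U,U)$. Apply this to straight lines in the coordinates $(x,t)$, and use $H=w_t^\perp$. At every point of the chart we obtain $Q^\perp=Z(a,U)$, where $U=V^i(e_i+w_i)+aw_t^\top$. Note that
\begin{equation}\label{U}
|U|^2=g_{ij}V^iV^j+2aV^i\la w_i,w_t\ra+a^2g^{ij}\la w_i,w_t\ra\la w_j,w_t\ra.
\end{equation}

Bounded geometry will be used as follows. The vectors of $\Sigma$ are uniformly bounded. So are the derivatives of $w$ and $\nu$ of any fixed order at the centers of adapted coordinates. There is also a smooth proper function $\rho\geq1$ on $M$ whose gradient and Hessian are bounded for all $t\in[0,T]$ (see \cite[Chapter 12]{RF}); if $M$ is closed, take $\rho=1$. We set
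\begin{equation}\label{psi}
\psi=\varepsilon e^{Kt}\rho,\qquad\text{so that}\qquad
\Box\psi\geq(K-C)\psi,\quad|\nabla\psi|\leq C\psi.
\end{equation}
Constants $C$ never depend on $\varepsilon$ or $K$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let
$$Z_\varepsilon(a,U)=Z(a,U)+\psi\Big(\frac{na^2}t+|U|^2\Big)\nu.$$
We claim that there is a $K$ such that, for every $\varepsilon>0$,
\begin{equation}\label{claim}
\la Z_\varepsilon(a,U),\ell\ra>0
\qquad\text{for }t\in(0,T],\ \ell\in\Sigma,\ a^2+|U|^2=1.
\end{equation}
Letting $\varepsilon\to0$ and using \eqref{dual}, we then get $Z(a,U)\in\cC$ for all $(a,U)$. The cases $a=0$ and $a=1$ are the two assertions of the theorem.

The initial submanifold is weakly spacelike-convex and $\nabla_tA$ is bounded. Hence $\la A(U,U),\ell\ra\geq-Ct|U|^2$ and $\la H,\ell\ra\geq-Ct$, so
$$\la Z(a,U),\ell\ra\geq-C\big(a^2+|a||U|+t|U|^2\big).$$
Thus \eqref{claim} holds for small $t$, and also outside a compact subset of $M$. If it fails, there is a first time $t_0>0$ at which $\la Z_\varepsilon(a,V_0),\ell\ra=0$, for some point $p$, some $\ell\in\Sigma$ and some $(a,V_0)$ with $a^2+|V_0|^2=1$. For $t\leq t_0$, all values of $Z_\varepsilon$ lie in $\cC$.

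Take adapted coordinates at $(p,t_0)$ in which $h_{ij}=\la w_{ij},\ell\ra$ is diagonal at the center. The function $U\mapsto\la Z_\varepsilon(a,U),\ell\ra$ has a minimum at $V_0$, so
$$\la P_i,\ell\ra=-\psi V_0^i,\qquad h_{ii}\geq-\psi\qquad\text{for each }i.$$
By \eqref{null}, $\la P_i,P_i\ra\leq C\psi$. Also $P_i$ and $h_{ii}$ are bounded. Treating the cases $h_{ii}\geq0$ and $-\psi\leq h_{ii}<0$ separately, we get $\la P_i,P_i\ra h_{ii}\leq C\psi$ for each $i$. With $V$ and $Q$ as in Corollary \ref{evolution}, it follows that at the center
\begin{equation}\label{main}
\Big(\Box+\frac2t\Big)\la Q,\ell\ra\geq-C\psi.
\end{equation}

Now let $N$ be as in \eqref{extend}, and let $q=na^2/t+|U|^2$ with $|U|^2$ given by \eqref{U}. Consider
$$u=\la Z_\varepsilon(a,U),N\ra=\la Q,\ell\ra+\psi\la\nu,N\ra\,q.$$
Near the center $u\geq0$ for $t\leq t_0$, and $u=0$ at the center. Hence $(\Box+\frac2t)u\leq0$ there.

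The right side of \eqref{U} is a quadratic form in $(a,V)$. At the center it equals $\sum_i(V^i)^2$, and its coefficients have bounded derivatives. Since $\Box V=-V/t$ and $\partial_jV^i=a\delta^i_j/2t$, we have at the center
$$\Box|U|^2\geq-\frac2t|V_0|^2-\frac{na^2}{2t^2}-C\Big(1+\frac{|a|}t\Big).$$
Therefore
$$\Big(\Box+\frac2t\Big)q\geq\frac{na^2}{2t^2}-C\Big(1+\frac{|a|}t\Big),
\qquad|\nabla q|\leq C\Big(1+\frac{|a|}t\Big).$$
At the center, $\la\nu,N\ra$ equals $1$ and has bounded derivatives. Combining these bounds with \eqref{psi} and \eqref{main}, we obtain
\begin{align*}
0\geq\Big(\Box+\frac2t\Big)u
&\geq\psi\Big[(K-C)q+\frac{na^2}{2t^2}-C\frac{|a|}t-C\Big]\\
&\geq\psi\big[(K-C)q-C'\big].
\end{align*}
Since $q\geq\min\{1,n/T\}$, this is a contradiction for large $K$.
\end{proof}

\begin{rema}
Suppose that an ancient solution is weakly spacelike-convex and has bounded geometry on compact time intervals. Moving the initial time to $-\infty$ gives \eqref{harnack} without the term $H/2t$.
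\end{rema}

Integrating \eqref{harnack} controls the direction of $H$ as well as its length.

\begin{theorem}\label{integrated}
In the setting of Theorem \ref{thm1}, let $0<t_1<t_2\leq T$ and let $\gamma:[t_1,t_2]\to M$ be a smooth path. Put $\Gamma=\int_{t_1}^{t_2}|\dot\gamma|^2dt$ and $H_i=H(\gamma(t_i),t_i)$. Let $\Pi$ be parallel transport in the normal bundle along $(\gamma(t),t)$. Then
$$\sqrt{t_2/t_1}\,e^{\Gamma/4}H_2-\Pi H_1\in\cC.$$
If $H_1$ is spacelike, then so is $H_2$, and the hyperbolic angle $\beta\geq0$ between $H_2$ and $\Pi H_1$ satisfies
$$e^{\beta}|H_1|\leq\sqrt{t_2/t_1}\,e^{\Gamma/4}|H_2|.$$
\end{theorem}

\begin{proof}
Weak spacelike-convexity gives $|\dot\gamma|^2H-A(\dot\gamma,\dot\gamma)\in\cC$. Add a quarter of this to \eqref{harnack} with $V=\dot\gamma/2$. We get
$$\nabla_tH+\nabla_{\dot\gamma}H+\Big(\frac1{2t}+\frac{|\dot\gamma|^2}4\Big)H\in\cC.$$
Parallel transport preserves $\cC$, so we can multiply by $\sqrt t\exp(\frac14\int_{t_1}^t|\dot\gamma|^2)$ and integrate. This proves the first statement. If $H_1$ is spacelike, it follows that $H_2$ is interior to $\cC$. There is then a null vector $\ell\in\cC$ with $\la H_2,\ell\ra=|H_2|$ and $\la\Pi H_1,\ell\ra=e^\beta|H_1|$, and we pair with it.
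\end{proof}

Two classical estimates are special cases of Theorem \ref{thm1}. If $M$ lies in $\R^{n+1}\times\{0\}$, then \eqref{harnack} is the inequality of \cite{Ha}. If $w=u\ell$ for a fixed null vector $\ell\in\R^{1,k}$, then \eqref{graph} is the heat equation for $u$. For $n=1$ and $u_{xx}>0$, \eqref{harnack} becomes the Li--Yau inequality \cite{LY} for $u_{xx}$.

\section{\textbf{Proof of Theorem \ref{thm2}}}

We first express the slope condition through the cone. The normal vectors of the graph $(x,f,y)$ are
\begin{equation}\label{normals}
N=(\xi,b,\eta),\qquad\xi=Dy^T\eta-b\,Df,\qquad b\in\R,\ \eta\in\R^k,
\end{equation}
and $\la N,N\ra=|\xi|^2+b^2-|\eta|^2$. For vectors in $\R^n$ and $\R^k$, $|\cdot|$ is the Euclidean length. We take $\nu$ to be a positive multiple of $(-Df,1,0)$. Let $c=(0,1,0)$, so that $b=\la c,N\ra$.

\begin{lemma}\label{slope}
\emph{(i)} If $|Df|\leq L$ and $|Dy|\leq\theta<1$, then $\|N\|\leq\Lambda\la c,N\ra$ for all $N\in\cC$, with $\Lambda$ as in \eqref{Lambda}.

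\emph{(ii)} If a graph is spacelike and $\|N\|\leq\Lambda\la c,N\ra$ for all $N\in\cC$, then $1+|Df|^2\leq\Lambda^2$ and $|Dy|^2\leq1-\Lambda^{-2}$.
\end{lemma}

\begin{proof}
(i) Suppose that $\la N,N\ra\geq0$, and let $r=(|\xi|^2+b^2)^{1/2}$. Then $|\eta|\leq r$, so $r\leq\theta r+|b|\sqrt{1+L^2}$. Hence $\|N\|\leq\sqrt2\,r\leq\Lambda|b|$. Thus $b$ has no zero on the connected set $\cC\setminus\{0\}$, and it is positive at $\nu$.

(ii) The choice $N=\nu$ gives the first bound. Fix a unit vector $\eta$. Then $\la N,N\ra$ is a quadratic polynomial in $b$, with leading coefficient $1+|Df|^2$ and constant term $|Dy^T\eta|^2-1$. Wherever it is nonnegative, $N\in\pm\cC$, so $|b|\geq1/\Lambda$. It therefore has two roots of opposite sign, each of modulus at least $1/\Lambda$. Their product gives $1-|Dy^T\eta|^2\geq\Lambda^{-2}$.
\end{proof}

The next estimate is a cone-valued version of the estimate of Ecker and Huisken \cite{EH} for $(2t|A|^2+1)\la c,\nu\ra^{-2}$.

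\begin{prop}\label{curvature}
Let $X$ be a solution of \eqref{mcf} on $[0,T]$ with bounded geometry. Suppose that $\|N\|\leq\Lambda\la c,N\ra$ for all $N\in\cC$ at $t=0$. Then for all $t\in[0,T]$, all $N\in\cC$ and all unit tangent vectors $v$,
\begin{equation}\label{EH}
\Big(2t\la A(v,v),N\ra^2+\|N\|^2\Big)^{1/2}\leq\Lambda\la c,N\ra.
\end{equation}
\end{prop}

\begin{proof}
The tangent planes move with bounded speed in a compact set. By a continuity argument, we may therefore assume that $\|N\|\leq2\Lambda\la c,N\ra$ on $\cC$ for all $t\in[0,T]$. Then
$$\Psi(p,t)=\max\Big\{\frac{2t\la A(v,v),N\ra^2+\|N\|^2}{\la c,N\ra^2}:\ |v|=1,\ N\in\cC\setminus\{0\}\Big\}$$
is continuous and bounded. With $\psi$ as in \eqref{psi}, $\Psi-\psi$ attains its maximum at some $(p,t_0)$. It suffices to show that $t_0=0$ when $K$ is large, and then to let $\varepsilon\to0$.

Suppose that $t_0>0$. The numerator is a convex function of $N$ on the solid ellipsoid $\{N\in\cC:\la c,N\ra=1\}$. Hence $\Psi(p,t_0)$ is attained at a null vector, which we rescale to $\ell\in\Sigma$. The maximizing $v$ is an eigenvector of $h_{ij}=\la A_{ij},\ell\ra$ whose eigenvalue has the largest modulus.

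Take adapted coordinates with $e_1=v$ and $h_{ij}$ diagonal at the center. Extend $\ell$ to $N$ by \eqref{extend}, and put
$$\sigma=\la c,N\ra,\qquad h=\frac{\la w_{11},\ell\ra}{g_{11}},\qquad
\Phi=2t\Big(\frac h\sigma\Big)^2+\Big\|\frac N\sigma\Big\|^2.$$
Then $\Phi\leq\Psi$, with equality at the center. So $\cL(\Phi-\psi)\geq0$ there, where $\cL=\Box-2\nabla\log\sigma\cdot\nabla$.

We now compute at the center. By \eqref{commute}, $\Box N=0$ and $\Box\sigma=0$. Hence $\cL(u/\sigma)=(\Box u)/\sigma$ for any function $u$, and $\cL(N/\sigma)=0$. Since $\nabla g_{11}=0$ and $\Box g_{11}=-2\sum_i\la w_{1i},w_{1i}\ra$, \eqref{commute} also gives
$$\Box h=2\sum_{i\geq2}\la w_{1i},w_{1i}\ra(h_{11}-h_{ii}).$$
For $i\geq2$ we have $\la w_{1i},\ell\ra=0$, so $\la w_{1i},w_{1i}\ra\leq0$ by \eqref{null}. Also $h_{11}(h_{11}-h_{ii})\geq0$. Thus $h\,\Box h\leq0$, and
$$\cL\Phi\leq2\Big(\frac h\sigma\Big)^2-2\Big\|\partial_1\frac N\sigma\Big\|^2.$$
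By \eqref{extend}, the vector $Y=\partial_1(N/\sigma)$ is $-(h/\sigma)e_1$ plus a multiple of $\ell$. Since $\ell$ is null and normal,
$$\|Y\|^2\geq\la Y,Y\ra=(h/\sigma)^2.$$
Hence $\cL\Phi\leq0$. But $\nabla\log\sigma$ is bounded, so $\cL\psi\geq(K-C)\psi>0$ for large $K$. This contradicts $\cL(\Phi-\psi)\geq0$.
\end{proof}

For uniqueness we show that spacelike separation of two solutions is preserved. The argument is the two-point computation familiar from the avoidance principle for hypersurfaces; compare the noncollapsing estimates in \cite{AZ}.

\begin{prop}\label{stability}
Let $w=(f,y)$ and $\tilde w=(\tilde f,\tilde y)$ be admissible solutions on $\R^n\times[0,T]$, with $|Df|,|D\tilde f|\leq L$ and $|Dy|,|D\tilde y|\leq\theta<1$. If $\|w-\tilde w\|\leq m$ at $t=0$, then $\|w-\tilde w\|\leq C(L,\theta)\,m$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Each component of $w$ is uniformly Lipschitz in $x$ and solves $u_t=g^{ij}u_{ij}$, with $g^{-1}$ bounded. Comparison with the barriers $u(x_0,t_0)\pm C\big(r+r^{-1}(|x-x_0|^2+C(t-t_0))\big)$, $r>0$, gives
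\begin{equation}\label{holder}
\|w(x,t)-w(x,t_0)\|\leq C|t-t_0|^{1/2}.
\end{equation}
The same holds for $\tilde w$. In particular, $w-\tilde w$ is bounded.

Fix $s\in\R$, and define
$$Y=(x,w(x,t))-(\tilde x,\tilde w(\tilde x,t))-sc,\qquad S(x,\tilde x,t)=\la Y,Y\ra.$$
Write $Y=(\xi,\phi-s,\eta)$. At $t=0$ we have $|\phi|\leq L|\xi|+m$ and
$|\eta|^2\leq(\theta|\xi|+m)^2\leq\theta|\xi|^2+m^2/(1-\theta)$. So for $|s|\geq m$,
\begin{equation}\label{sep}
S\geq(1-\theta)|\xi|^2+(\phi-s)^2-\frac{m^2}{1-\theta}
\geq\frac{(|s|-m)^2}{1+L^2/(1-\theta)}-\frac{m^2}{1-\theta}.
\end{equation}
Hence there is a constant $C_0(L,\theta)$ such that $d(t)=\inf S(\cdot,\cdot,t)$ satisfies $d(0)>0$ whenever $|s|>C_0m$. We claim that in this case $d(t)\geq d(0)$ for all $t$.

The first inequality of \eqref{sep} holds at all times, with $\sup\|w-\tilde w\|$ in place of $m$. So $S\to\infty$ uniformly as $|x-\tilde x|\to\infty$, and $d$ is continuous by \eqref{holder}. It therefore suffices to prove the claim on an interval $[0,T']$ where $d\geq d(0)/2$.

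Let $\gamma,\delta>0$. The function
$$G=S+\gamma t+\delta\sqrt{1+|x|^2}$$
attains its minimum on $\R^n\times\R^n\times[0,T']$. Suppose that this happens at a positive time, and let $E$ and $\tilde E$ be the two tangent planes there. The first derivative test gives $Y\perp\tilde E$, and $|\la Y,e\ra|\leq C\delta$ for unit vectors $e\in E$.

The space $\tilde E\oplus\R Y$ is positive definite and has dimension $n+1$. Its orthogonal complement is therefore negative definite. If $\pi:E\to\tilde E$ is the orthogonal projection, then for unit $e\in E$,
$$1\leq|\pi e|^2+\frac{\la Y,e\ra^2}{S}\leq|\pi e|^2+C\delta^2.$$
By the singular value decomposition of $\pi$, there are orthonormal bases $e_i$ of $E$ and $\tilde e_i$ of $\tilde E$ with $\la e_i,\tilde e_i\ra\geq1-C\delta^2$.

Let $v_i,\tilde v_i\in\R^n$ be the $x$-components of these vectors. Then $\sum_iv_i\otimes v_i=g^{-1}$ and $\sum_i\tilde v_i\otimes\tilde v_i=\tilde g^{-1}$. Let $\partial_i$ denote differentiation in the direction $(v_i,\tilde v_i)$. By \eqref{graph}, at the minimum
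\begin{align*}
0\geq\partial_tG-\sum_i\partial_i^2G
&\geq\gamma-2\sum_i\la e_i-\tilde e_i,e_i-\tilde e_i\ra-C\delta\\
&\geq\gamma-C\delta^2-C\delta.
\end{align*}
This is false for small $\delta$. So the minimum is attained at $t=0$, and $G\geq d(0)$. Letting $\delta\to0$ and then $\gamma\to0$ proves the claim.

Taking $x=\tilde x$, we conclude that $(f-\tilde f-s)^2>|y-\tilde y|^2$ for all $|s|>C_0m$. This forces $|f-\tilde f|\leq C_0m$, and then $|y-\tilde y|\leq2C_0m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Uniqueness is the case $m=0$ of Proposition \ref{stability}.

For existence, assume first that $w_0$ is smooth and that all its derivatives of positive order are bounded. The system \eqref{graph} has scalar principal part. Schauder theory \cite{LSU} gives a solution on a maximal interval $[0,T_*)$ such that, on compact subintervals, $g$ is uniformly positive and all derivatives of positive order are bounded. After reparametrization, this is a solution of \eqref{mcf} with bounded geometry on each such subinterval.

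By Lemma \ref{slope}(i), Proposition \ref{curvature} applies. Lemma \ref{slope}(ii) then gives
\begin{equation}\label{gradient}
1+|Df|^2\leq\Lambda^2,\qquad|Dy|^2\leq1-\Lambda^{-2},
\end{equation}
and so $\Lambda^{-2}I\leq g\leq\Lambda^2I$. The normals \eqref{normals} with $b=1$ and $|\eta|\leq1$ lie in $\cC$. Applying \eqref{EH} to them, we get for unit $v\in\R^n$
$$|f_{vv}|+|y_{vv}|\leq\frac{\Lambda}{\sqrt{2t}}\,g(v,v)\leq\frac{\Lambda^3}{\sqrt{2t}}.$$

It follows that $\|w_t\|\leq Ct^{-1/2}$. Rescale parabolically so that a given time becomes $1$. For $t\in[\frac12,1]$, $Dw$ is Lipschitz in $x$ and, by interpolation, $\frac12$-H\"older in $t$, with uniform constants. The coefficients $g^{ij}$ are then uniformly H\"older continuous. Applying the interior Schauder estimates repeatedly to the components of $w$ gives the last bound in \eqref{estimates}. In particular $T_*=\infty$.

For general $w_0$, mollify it. The mollified maps have the same Lipschitz bounds $L$ and $\theta$, and all their derivatives of positive order are bounded. The corresponding solutions satisfy \eqref{estimates}, \eqref{holder} and \eqref{gradient} uniformly. A subsequence therefore converges to an admissible solution with initial value $w_0$ which satisfies the same bounds.
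\end{proof}

\begin{rema}\label{sharp}
Let $\theta>1$ and $k=1$. Choose a smooth $\pi$-periodic function $\chi$ with values in $[0,\theta]$ and mean $b>1$ which vanishes near $\pi/2$. Put $f_0=R\sin x_1$ and $y_0=\int_0^{x_1}\chi$. For large $R$ the graph is uniformly spacelike. Suppose that a global solution satisfied \eqref{estimates} for some $\Lambda$. By the maximum principle, $f$ and $y-bx_1$ would stay bounded. Their Hessians tend to zero, so their gradients would too. Then $g_{11}\to1-b^2<0$, a contradiction.
\end{rema}

\section{\textbf{Convergence to Self-expanders}}

A solution is a \emph{self-expander} if $w(x,t)=\sqrt t\,w(x/\sqrt t,1)$.

\begin{theorem}\label{expander}
Let $w$ be the solution in Theorem \ref{thm2}. Then $t^{-1/2}w(\sqrt t\,x,t)$ converges locally smoothly as $t\to\infty$ if and only if
$$w_\infty(x)=\lim_{\lambda\to\infty}\lambda^{-1}w_0(\lambda x)$$
exists for every $x$. In that case the admissible solution with initial value $w_\infty$ is a self-expander, and the limit is its value at time $1$.
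\end{theorem}

\begin{proof}
The solutions $w^\lambda(x,t)=\lambda^{-1}w(\lambda x,\lambda^2t)$ satisfy \eqref{estimates}, \eqref{holder} and \eqref{gradient} uniformly in $\lambda$. Suppose that $w_\infty$ exists. Then every sequence $\lambda\to\infty$ has a subsequence along which $w^\lambda$ converges, locally smoothly for $t>0$, to an admissible solution with initial value $w_\infty$. This solution is unique, so the whole family converges. Since $w_\infty$ is homogeneous of degree one, uniqueness also shows that the limit is a self-expander.

Conversely, suppose that $w^\lambda(\cdot,1)$ converges. By scaling, $w^\lambda(\cdot,t)$ converges for every $t>0$. Since $\|w^\lambda(\cdot,t)-w^\lambda(\cdot,0)\|\leq C\sqrt t$, so does $w^\lambda(\cdot,0)$.
\end{proof}

For convex data the condition at infinity holds automatically.

\begin{corollary}\label{example}
In Theorem \ref{thm2}, suppose that $w_0$ is smooth with bounded derivatives of all positive orders, and that its graph is weakly spacelike-convex. Then the rescaled flow converges to a weakly spacelike-convex self-expander. For all $n\geq2$ and $k\geq1$, some of these self-expanders lie in no affine hyperplane.
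\end{corollary}

\begin{proof}
The normals \eqref{normals} with $b=1$ and $|\eta|\leq1$ lie in $\cC$. So $f_0-\eta\cdot y_0$ is convex and Lipschitz for $|\eta|\leq1$, and hence $w_\infty$ exists. The first assertion now follows from Theorems \ref{thm1} and \ref{expander}.

For the second, let $\phi_j=(1+jx_1^2+|x|^2)^{1/2}$, and take $f_0=\phi_0$ and $y_0=\varepsilon(\phi_1,\dots,\phi_k)$. Each $\phi_j$ is the restriction to $\{1\}\times\R^n$ of a Euclidean norm on $\R^{1+n}$. The Hessians of any two such norms are comparable, so $0\leq D^2\phi_j\leq CD^2\phi_0$. By Lemma \ref{slope}(i), the graph is weakly spacelike-convex for small $\varepsilon$.

The functions $(jx_1^2+|x|^2)^{1/2}$, $0\leq j\leq k$, are even. They are also linearly independent, as their Taylor expansions along $x=(s,1,0,\dots,0)$ show. So the graph of $w_\infty$ lies in no hyperplane, and neither does the self-expander asymptotic to it.
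\end{proof}

\begin{rema}
On a self-expander, the curve $t\mapsto\sqrt t\,X_1$ stays on the flow for each point $X_1$ at time $1$. Its acceleration is $-\frac1{2t}$ times its velocity. Hence the expression in \eqref{harnack} vanishes for $V=X^\top/2t$. Starting these solutions at a positive time shows that the coefficient $\frac12$ in \eqref{harnack} cannot be lowered.
\end{rema}

\section{\textbf{A Bernstein Theorem}}

Finally, we apply Theorem \ref{thm2} to stationary and ancient graphs.

\begin{theorem}\label{bernstein}
Let $w=(f,y)$ be a smooth solution of \eqref{graph} on $\R^n\times(-\infty,0]$ with $\sup|Df|<\infty$ and $\sup|Dy|<1$. Then $w$ is affine and independent of time. In particular, an entire graph in $\R^{n+1,k}$ with $H=0$, $\sup|Df|<\infty$ and $\sup|Dy|<1$ is an $n$-plane.
\end{theorem}

\begin{proof}
By Proposition \ref{stability}, $w$ agrees on $[-T,0]$ with the solution of Theorem \ref{thm2} which starts from $w(\cdot,-T)$. Hence $\|w_{vv}\|\leq\Lambda^3/\sqrt{2(t+T)}$, with $\Lambda$ independent of $T$. Now let $T\to\infty$.
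\end{proof}

\begin{rema}
For stationary graphs with $y=0$ this is J. Moser's theorem \cite{Mo}, and for $f=0$ it follows from T. Ishihara's theorem \cite{Is}. Some slope bound is needed when $n\geq2$. Indeed, if $u$ is any harmonic function and $\ell\in\R^{1,k}$ is null, then the graph of $u\ell$ is complete and spacelike, and has $H=0$.
\end{rema}

\end{document}
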